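# Hubbard physics in synthetic dimensions from collisional revivals

Claude

*Autonomous unpublished manuscript*

**Abstract.** When atomic internal states form the $M$ sites of a synthetic dimension, contact collisions couple all of these sites to one another. Interaction Trotterization produces on-site interactions from Feshbach pulses, but their strength falls as $1/M$ and the infinite-range background remains. We introduce a protocol that cancels this background exactly. It uses static, state-independent collisions of energy $U$, pulsed hopping, and small state-dependent displacements. Each cycle is a symmetric Trotter step of the Bose- or Fermi-Hubbard model on any real lattice extended by a synthetic dimension. The on-site strength is $U_{\rm eff}=U-\omega$, where $\omega$ is the drive frequency, for every $M$. We prove an error bound that is independent of $M$ and of the lattice size. We also prove that, with fewer than $M$ wells per real site, no single-particle control can produce an on-site interaction gate in a time shorter than $2\pi/U$. The protocol reaches this limit as the Trotter angle goes to zero.

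## I. Introduction

Laser-coupled internal states of an atom behave like the sites of an additional lattice direction [1,2]. These synthetic dimensions come with artificial magnetic flux and sharp edges, and they have been used to observe single-particle quantum Hall physics [3,4].

Collisions make the step to strongly correlated matter difficult. Two atoms in one well interact with nearly the same energy $U$ whatever their internal states, so the interaction has infinite range along the synthetic direction. This hinders fractional quantum Hall physics [5]. A recent study finds that a strong interaction of this kind turns a lattice Laughlin state into a trivial density wave [6].

Two remedies are closest to the present work. Barbiero, Chomaz, Nascimbene and Goldman [7] proposed to enhance the $M$ intra-state interactions in turn with Feshbach resonances, and tested the scheme numerically. Pulses of height $\Delta U$ give an on-site strength $\Delta U/M$. The background is left in place, so one needs $\Delta U\gg MU$. Chalopin *et al.* [4] proposed to separate all $M$ states with a static field gradient. Each state then occupies its own position, so the synthetic dimension uses up a real one. Standard pulse techniques do not help, because global spin rotations [8] and on-site phases [9] leave an SU($M$)-invariant interaction unchanged.

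In this work, we let the unwanted interaction act for exactly one revival. A collision phase of $2\pi$ per pair has no effect on any many-body state. It therefore suffices that pairs on the same synthetic site collect slightly more phase than all other pairs. This gives three advances:

1. The infinite-range term cancels exactly in the Trotterized Hamiltonian, for any atom number and for hopping pulses of finite duration.
2. No Feshbach resonance is needed, the on-site strength is independent of $M$, and the atoms only move between two positions within a unit cell. Fermions, left open in Ref. [7], are included.
3. The duration of the cycle is nearly optimal among all single-particle controls.

Several ingredients are known: collisional revivals [10], phase gates from state-dependent transport [11], Hadamard sign sequences [12], and the shift $U\to U-\omega$ in resonantly driven Hubbard models [13]. That shift acts on all pairs in a well alike. To our knowledge, its use to localize interactions along a synthetic dimension is new, as is the lower bound. All results below are analytical.

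## II. The model and the revival protocol

Consider a finite real lattice with $S$ sites $j$, which we call columns. Each column contains synthetic sites $m=1,\dots,M$, with $M\ge2$. A synthetic site consists of $q=1$ internal state for bosons, or $q=2$ states for fermions, and holds $n_{jm}$ atoms. We set $\hbar=1$. As in Ref. [7], we keep one motional orbital per state and neglect spin-changing collisions:

$$
H(t)=\kappa(t)H_0+H_{\rm int}(t),
$$
$$
H_{\rm int}(t)=\sum_{j,m}\frac{U_{mm}(t)}{2}\,n_{jm}(n_{jm}-1)+\sum_{j}\sum_{m<m'}U_{mm'}(t)\,n_{jm}n_{jm'} .\tag{1}
$$

The one-body Hamiltonian $H_0$ is arbitrary. It contains real tunneling, Raman couplings and their phases, and $\kappa(t)$ sets its overall amplitude. The operators

$$
P=\tfrac12\sum_{j,m}n_{jm}(n_{jm}-1),\qquad R=\sum_j\sum_{m<m'}n_{jm}n_{jm'}
$$

count the on-site pairs and the off-site pairs that share a column. State-independent collisions give $H_{\rm int}=U(P+R)$. Our target is

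$$
H_{\rm Hub}=H_0+U_{\rm eff}P .\tag{2}
$$

For a single column, $P+R$ is fixed by the atom number. The infinite-range term matters as soon as columns exchange atoms.

Fix a period $T=2\pi/\omega$ and a Trotter angle $\varphi>0$. A cycle begins and ends with a hopping window of duration $\tau_0/2$, in which $\kappa=T/\tau_0$. Between the windows, $\kappa=0$. In both windows the couplings $U_{mm'}$ take the same constant values, with

$$
0\le\tau_0U_{mm'}\le\varphi .\tag{3}
$$

We write $\Lambda=\tau_0H_{\rm int}(0)$ and define the pair phases $\Phi_{mm'}=\int_0^TU_{mm'}(t)\,dt$.

**Theorem 1 (exact cancellation).** *Suppose that*

$$
\Phi_{mm}=2\pi+\varphi,\qquad \Phi_{mm'}=2\pi\quad(m\ne m').\tag{4}
$$

*Then, for every atom number, the propagator over one cycle is*

$$
\mathcal U(T)=e^{-iA/2}e^{-iB}e^{-iA/2},\qquad A=TH_0+\Lambda,\quad B=\varphi P-\Lambda .\tag{5}
$$

*Moreover $A+B=TH_{\rm Hub}$, with $U_{\rm eff}=\varphi/T$.*

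*Proof.* Each window contributes $e^{-iA/2}$. Between the windows the Hamiltonian is diagonal in the Fock basis, and its time integral is $2\pi(P+R)+\varphi P-\Lambda$. Since $P+R$ has integer spectrum, $e^{-2\pi i(P+R)}=1$. This interval therefore contributes $e^{-iB}$. ∎

For short windows, $\Lambda\to0$ and Eq. (5) contains no infinite-range term at all. For finite windows, that term appears in $A$ and $B$ with opposite signs and enters only the Trotter error.

We now meet Eq. (4) with static, state-independent collisions of energy $U>0$. In every column, let the atoms of synthetic site $m$ be displaced by $x_m(t)$, by much less than the lattice spacing. Then

$$
U_{mm'}(t)=Uf\big(x_m(t)-x_{m'}(t)\big),
$$

where $f$ is the normalized overlap of two displaced density profiles. It is even, with $0\le f\le f(0)=1$.

A *step* of duration $\tau$ is an excursion $x_m(t)=s_m\,\xi(t/\tau)$, with signs $s_m=\pm1$ and any fixed shape satisfying $\xi(0)=\xi(1)=0$. Pairs with equal signs collect the usual phase $U\tau$. Pairs with opposite signs collect $(1-\eta)U\tau$, where

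$$
\eta=\int_0^1\big[1-f(2\xi(r))\big]\,dr .
$$

We only require $\eta>0$, so partial separation and smooth ramps are allowed.

**Theorem 2 (strength independent of $M$).** *For every $M$, every $0<\varphi\le\pi\eta$ and every $\tau_0\le\varphi/U$, at most $2M-3$ steps satisfy Eq. (4) with $T=(2\pi+\varphi)/U$. The resulting on-site interaction is*

$$
U_{\rm eff}=\frac{\varphi}{2\pi+\varphi}\,U=U-\omega .\tag{6}
$$

*Proof.* Let $p=\lceil\log_2M\rceil$ and $D=2^p\le2M-2$. Label the synthetic sites by distinct strings $c_m\in\{0,1\}^p$. For each nonzero $k\in\{0,1\}^p$, apply one step with

$$
s_m=(-1)^{k\cdot c_m},\qquad \tau=\frac{2\varphi}{D\eta U}.
$$

The $D-1$ steps last less than $2\varphi/(\eta U)\le2\pi/U\le T-\tau_0$, so they fit between the windows. The atoms are undisplaced for the rest of the cycle.

On-site pairs are never separated, so $\Phi_{mm}=UT=2\pi+\varphi$. For $m\neq m'$, the signs differ when $k\cdot(c_m\oplus c_{m'})$ is odd, which holds for exactly $D/2$ strings $k$. Hence $\Phi_{mm'}=UT-(D/2)\eta U\tau=2\pi$. Finally, $U-\varphi/T=2\pi/T=\omega$. ∎

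An accurate simulation calls for a small $\varphi$. The strength $U_{\rm eff}$ is then a small fraction of $U$, but this fraction does not decrease with $M$.

Theorem 1 also improves the Feshbach scheme of Ref. [7] without any displacement. Take a uniform background $U$, set $T=2\pi/U$, and raise each $U_{mm}$ in turn by $\Delta U$ for a time $(T-\tau_0)/M$. Equation (4) holds if

$$
\frac{\Delta U}{U}=\frac{M\varphi}{2\pi-U\tau_0}.\tag{7}
$$

This replaces the requirement $\Delta U/U\gg M$. For $M=10$, $\varphi=2\pi/10$ and $\tau_0=\varphi/U$, pulses with $\Delta U\approx1.1\,U$ leave no background. Without the revival, $\Delta U=100\,U$ still leaves a background equal to 10% of $U_{\rm eff}$.

## III. Experimental implementation

Take $U=2\pi\times1$ kHz and $\omega=2\pi\times900$ Hz. Then $U_{\rm eff}=2\pi\times100$ Hz and $\varphi=2\pi/9$, and we need $\eta\ge2/9$. A harmonic well of oscillator length $a$ has $f(x)=e^{-x^2/2a^2}$, so a relative displacement of order $a$ suffices.

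With $\tau_0=\varphi/U$, the hopping is on for 111 µs and off for 1 ms. An effective tunneling $J=U_{\rm eff}/4$ requires a bare tunneling of $2\pi\times250$ Hz. For $M=8$ and $\eta=2/9$ there are seven steps of 125 µs. Single-atom phases acquired during the displacements can be absorbed into the Raman phases.

Arbitrary signs $s_m$ require a state-resolved force. For bosons, one fixed force such as a field gradient is enough when combined with Raman pulses. Suppose that one excursion reduces the off-site pair phases by amounts $\chi_{mm'}$, whose mean over pairs is $\bar\chi>0$. Let $\mathcal G$ be a group of permutations of the $M$ states that is transitive on unordered pairs. Repeat the excursion once for each element of $\mathcal G$, permuting the states beforehand and restoring them afterwards.

Every off-site pair then loses the same phase $|\mathcal G|\bar\chi$, and setting it equal to $\varphi$ gives Eq. (4). The Raman pulses commute with $P+R$, so their duration causes no error as long as the sequence fits between the windows. Three cyclic shifts suffice for $M=3$, and the $M(M-1)$ affine maps suffice for prime $M$.

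The cancellation is exact within the model (1), and an experiment must satisfy three further conditions:

- The displacements and the switching of the tunneling must not excite higher bands.
- A deviation $\delta U$ of the collision energy, between columns or between internal states, acts as a residual interaction $\delta U$. One needs $|\delta U|\ll U_{\rm eff}$.
- Effective three-body interactions, of order $U^2/\omega_{\rm trap}$ for a well of frequency $\omega_{\rm trap}$ [14], are not cancelled. They must be small compared with $U_{\rm eff}$ if columns often hold three or more atoms.

## IV. Analytical investigations

### A. Accuracy of the effective Hubbard Hamiltonian

Let $h$ be the single-particle matrix of $H_0$, and let $g=\max_\alpha\sum_\beta|h_{\alpha\beta}|$, so that $\|h\|\le g$. On a $d$-dimensional cubic lattice with tunneling $J$ and Raman coupling $\Omega$, one has $g\le2dJ+2\Omega$.

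**Theorem 3.** *Under the assumptions of Theorem 1, for $N$ atoms and $t=\ell T$ with integer $\ell\geq 0$,*

$$
\big\|\mathcal U(T)^\ell-e^{-itH_{\rm Hub}}\big\|\le\tfrac12\,tT^2\,N(N-1)\,g\,U_{\rm eff}\big[(N-1)U_{\rm eff}+g\big].\tag{8}
$$

*Proof.* For Hermitian matrices $A$ and $B$, Ref. [15] gives

$$
\big\|e^{-iA/2}e^{-iB}e^{-iA/2}-e^{-i(A+B)}\big\|\le\tfrac1{12}\|[B,[B,A]]\|+\tfrac1{24}\|[A,[A,B]]\|.
$$

Because $[\Lambda,B]=0$, we have

$$
[B,[B,A]]=T[B,[B,H_0]],\qquad [A,[A,B]]=T^2[H_0,[H_0,B]]+T[\Lambda,[H_0,B]].
$$

We bound these operators in first quantization. Restricting to symmetric or antisymmetric states can only lower their norms. Write $H_0=\sum_ih_i$, $B=\sum_{i<k}b_{ik}$ and $\Lambda=\sum_{i<k}\lambda_{ik}$. The pair terms are diagonal, and by Eq. (3) each has norm at most $\varphi$.

Let $B_i$ and $\Lambda_i$ be the sums of the $N-1$ terms involving atom $i$. All other pair terms commute with $h_i$ and $B_i$. Thus

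$$
[B,[B,H_0]]=\sum_i[B_i,[B_i,h_i]],\qquad [\Lambda,[H_0,B]]=\sum_i[\Lambda_i,[h_i,B_i]],
$$

and each has norm at most $4N(N-1)^2\varphi^2g$. Similarly,

$$
[H_0,[H_0,B]]=\sum_{i<k}[h_i+h_k,[h_i+h_k,b_{ik}]]
$$

has norm at most $8N(N-1)\varphi g^2$. The error per cycle is therefore at most

$$
\tfrac12N(N-1)^2\varphi^2gT+\tfrac13N(N-1)\varphi(gT)^2 .
$$

Errors of unitaries at most add over the $\ell=t/T$ cycles, and $\varphi=U_{\rm eff}T$. ∎

This worst-case bound is of second order in $1/\omega$. At fixed $N$ it depends on neither $M$ nor $S$, and it includes the collisions that occur during the hopping windows.

### B. One displacement per cycle

The steps of Theorem 2 become shorter as $M$ grows. Randomization, in the spirit of Ref. [16], removes this last dependence on $M$. In each cycle, apply a single step of duration $2\varphi/(\eta U)$, with fresh, independent and unbiased signs $s_m$. Then $\Phi_{mm}$ is unchanged and $\Phi_{mm'}=2\pi+\varphi s_ms_{m'}$. The propagator becomes

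$$
\mathcal U_s=e^{-iA/2}e^{-iB}e^{-i\varphi X_s}e^{-iA/2},\qquad X_s=\sum_j\sum_{m<m'}s_ms_{m'}n_{jm}n_{jm'} .
$$

Here $\mathbb EX_s=0$ and $\|X_s\|\le\binom N2$. From $|e^{-ix}-1+ix|\le x^2/2$ we obtain

$$
\|\mathbb E\,\mathcal U_s-\mathcal U(T)\|\le\tfrac12\varphi^2\binom N2^2 .
$$

Let $\psi_\ell$ be the state after $\ell$ random cycles, starting from a normalized state $\psi$. Independence gives $\mathbb E\psi_\ell=(\mathbb E\,\mathcal U_s)^\ell\psi$, and hence

$$
\mathbb E\big\|\psi_\ell-\mathcal U(T)^\ell\psi\big\|^2\le2\big\|(\mathbb E\,\mathcal U_s)^\ell-\mathcal U(T)^\ell\big\|\le tT\,U_{\rm eff}^2\binom N2^2 .\tag{9}
$$

Convergence is slower than in Eq. (8), but no duration, displacement or error bound now depends on $M$.

### C. Residual infinite-range interaction under faster drives

We next show that the revival time cannot be avoided. Consider any tight-binding system with $L$ wells per column. Its interaction is $\frac U2\sum_wN_w(N_w-1)$, with $U>0$ and $N_w$ the total number of atoms in well $w$. We allow an arbitrary time-dependent one-body Hamiltonian, coupling any wells and any internal states with unlimited strength.

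The modes of the simulated lattice are $Q=qMS$ orthonormal single-particle states $|\alpha\rangle$. Let $u(t)$ and $\mathcal U_2(t)$ be the one-atom and two-atom propagators, and let $|\alpha\beta\rangle$ be the normalized (anti)symmetric pair state. Define

$$
\epsilon_{\alpha\beta}=\big\|[\mathcal U_2(T)-u(T)\otimes u(T)]\,|\alpha\beta\rangle\big\|,\qquad \bar\epsilon=\frac1Q{\sum_{\alpha,\beta}}'\epsilon_{\alpha\beta}.
$$

The primed sum runs over ordered pairs on different sites $(j,m)$. Thus $\bar\epsilon$ measures the total off-site interaction felt by a mode. It vanishes for the on-site gate $e^{-i\varphi P}$, even if that gate is followed by a one-body operation.

**Theorem 4 (speed limit).** *If $\theta=UT<2\pi$, every such drive satisfies*

$$
\bar\epsilon\ \ge\ q\Big(\frac ML-1\Big)\,\frac{\theta\,(1-\theta/2\pi)}{3(1+\theta)^2}.\tag{10}
$$

*Proof.* Let $\Pi_w$ be the single-particle projector onto well $w$, and set $z=Ut$. In the interaction picture a pair state obeys $iv'(z)=K(z)v(z)$, where

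$$
K=(u\otimes u)^\dagger\Big(\sum_w\Pi_w\otimes\Pi_w\Big)(u\otimes u)
$$

is a projector. Take $v(0)=|\alpha\beta\rangle$ and $\delta=v(\theta)-v(0)$, so that $\|\delta\|=\epsilon_{\alpha\beta}$.

*(i) A pair that nearly returns in less than one revival can hardly have collided.* The argument is of isoperimetric type, as for geometric phases [17]. Since $K^2=K$,

$$
I:=\int_0^\theta\|v'\|^2dz=\int_0^\theta\langle v,iv'\rangle\,dz .
$$

The curve $y(z)=v(z)-(z/\theta-\frac12)\delta$ is closed, and $\int\|y'\|^2dz=I-\|\delta\|^2/\theta\le I$. Expand it as $y=\sum_ky_ke^{-2\pi ikz/\theta}$. Using $k\le k^2$ for integers,

$$
\int_0^\theta\langle y,iy'\rangle\,dz=\sum_k2\pi k\|y_k\|^2\le\frac{\theta}{2\pi}\int_0^\theta\|y'\|^2dz\le\frac{\theta}{2\pi}I .
$$

Substituting $v=y+(z/\theta-\frac12)\delta$ into $I$ and integrating by parts gives

$$
I=\int_0^\theta\langle y,iy'\rangle\,dz+\langle\bar y,i\delta\rangle+\big\langle\delta,i\,[y(0)-\bar y]\big\rangle .
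$$

Here $\bar y$ is the mean of $y$, which equals the mean of $v$, and $y(0)=[v(0)+v(\theta)]/2$. Both have norm at most one, so

$$
(1-\theta/2\pi)\,I\le3\epsilon_{\alpha\beta}.
$$

Next, $\|K(z)v(0)\|\le\|v'(z)\|+\|v(z)-v(0)\|\le\|v'(z)\|+\sqrt{\theta I}$. Taking $L^2$ norms on $[0,\theta]$ gives $\int\|Kv(0)\|^2dz\le(1+\theta)^2I$. Therefore

$$
\epsilon_{\alpha\beta}\ge\frac{1-\theta/2\pi}{3(1+\theta)^2}\int_0^\theta\big\|K(z)|\alpha\beta\rangle\big\|^2dz .\tag{11}
$$

*(ii) With too few wells, collisions are unavoidable.* This step is a version of the Welch bound [18]. At a fixed time, define the $Q\times Q$ matrices $G^w_{\alpha\beta}=\langle\alpha|u^\dagger\Pi_wu|\beta\rangle$. They satisfy $0\le G^w\le1$ and $\sum_w{\rm tr}\,G^w=Q$. For $\alpha\ne\beta$,

$$
\big\|K|\alpha\beta\rangle\big\|^2=\sum_w\big(G^w_{\alpha\alpha}G^w_{\beta\beta}\pm|G^w_{\alpha\beta}|^2\big),
$$

with the upper sign for bosons. For either sign,

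$$
\sum_{\alpha\neq\beta}\big\|K|\alpha\beta\rangle\big\|^2\ge\sum_w\Big[({\rm tr}\,G^w)^2-{\rm tr}\big[(G^w)^2\big]\Big]\ge\frac{Q^2}{LS}-Q .
$$

The last step uses the Cauchy–Schwarz inequality over the $LS$ wells and $(G^w)^2\le G^w$. The $Q(q-1)$ ordered on-site pairs contribute at most one each. The primed sum is therefore at least $Qq(M/L-1)$ at every time. Summing Eq. (11) proves Eq. (10). ∎

An exact on-site gate thus requires either $L\ge M$, as in the gradient scheme of Ref. [4], or $T\ge2\pi/U$. Our protocol belongs to this control model, with $L=2$, $\eta=1$ and instantaneous transfers between the two wells. For $2\le L<M$ and $0<\varphi\le\pi$, the shortest duration of the gate $e^{-i\varphi P}$ therefore obeys

$$
\frac{2\pi}{U}\le T_{\min}\le\frac{2\pi+\varphi}{U}.\tag{12}
$$

The obstruction also applies to the full evolution $e^{-iTH_{\rm Hub}}$. Let $|h|$ be the matrix of absolute values of $h$, and let $E_{\alpha\beta}$ be one for modes on the same site and zero otherwise. Duhamel's formula and the entrywise bound $|e^{-ith}|\le e^{t|h|}$ give

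$$
\epsilon_{\alpha\beta}\le\sqrt2\,U_{\rm eff}\int_0^T\big(e^{t|h|}Ee^{t|h|}\big)_{\alpha\beta}\,dt .
$$

Summing over off-site $\beta$ yields $\bar\epsilon\le\sqrt2\,q\varphi\,(e^{2gT}-1)$, which is independent of $M$. The bound (10) grows linearly with $M$. At fixed $L$, $g$, $U_{\rm eff}$ and $T<2\pi/U$, no drive can therefore reproduce the Hubbard propagator once $M$ is large.

### D. Flux ladders, higher dimensions and fermions

Theorems 1–3 hold for any $H_0$. Two columns with Raman phases give the bosonic flux ladder of Ref. [7], without the need to neglect the background. A chain of columns gives the Harper–Hofstadter–Hubbard model of Ref. [6] at zero column interaction, where its ground state at filling $1/2$ is Laughlin-like for strong on-site repulsion. Since the displacements stay within a unit cell, a cubic lattice gives a four-dimensional Hubbard model.

For fermions, each synthetic site consists of two internal states $\uparrow$ and $\downarrow$ that are displaced together. Then $P=\sum_{j,m}n_{jm\uparrow}n_{jm\downarrow}$, and Eq. (2) is the Fermi-Hubbard Hamiltonian. The required state-independent collisions occur naturally in alkaline-earth-like atoms [19]. The nuclear spin provides $M=3$ for $^{173}$Yb and $M=5$ for $^{87}$Sr.

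## V. Concluding remarks

One collisional revival per cycle converts static, infinite-range collisions into on-site Hubbard interactions along a synthetic dimension. The background cancels exactly, the strength $U-\omega$ does not depend on $M$, and the duration is optimal up to a factor $1+\varphi/2\pi$. The costs are pulsed tunneling, a state-dependent force, and a uniform, well-calibrated collision energy.

Three questions remain open: the exact value of $T_{\min}$ within Eq. (12), error bounds for local observables at finite density, and the cancellation of multiband three-body corrections.
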